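\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fqbar}{\overline{\F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
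\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Extensions of vector bundles over a perfectoid field]{Extensions of vector bundles on the Fargues-Fontaine curve over a perfectoid field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Harder-Narasimhan polygons of all extensions of two vector bundles on the Fargues-Fontaine curve over an arbitrary perfectoid field. Over a perfectoid field containing $\Fqbar$, we also determine which triples of vector bundles with pro-$p$ monodromy fit into a short exact sequence.
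\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fargues-Fontaine \cite{FF} attach a curve $X_F$ to a nonarchimedean local field $E$ with residue field $\F_q$ of characteristic $p$ and a perfectoid field $F$ over $\F_q$. Vector bundles on this curve underlie the geometric approach to $p$-adic Hodge theory and to the local Langlands correspondence \cite{FS}. If $F$ is algebraically closed, a vector bundle is determined by its Harder-Narasimhan (HN) polygon. For a general $F$, every edge of the polygon also carries a representation of the absolute Galois group $G_F$.

This article asks which vector bundles on $X_F$ fit into a short exact sequence
\begin{equation}\label{ses}
0\lra\cD\lra\cE\lra\cF\lra0.
\end{equation}
For algebraically closed $F$, the case of semistable $\cD$ and $\cF$ was settled by Birkbeck, Feng, Hansen, Hong, Li, Wang and Ye \cite{BFH}. Hong \cite{Hong} and, independently, Chen-Tong \cite{CT} then gave an inductive criterion for all $\cD$ and $\cF$, related to a theorem of Schlesinger \cite{Sch} on $\mathbb P^1$. These results rest on the dimension counts for diamonds in \cite{BFH}, which produce only geometric points. We remove the assumption that $F$ is algebraically closed.

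The statements need some terminology. The \emph{class} of a coherent sheaf $\cV$ is $\cl(\cV)=(\rk\cV,\deg\cV)$. It is \emph{effective}, meaning that it is a vector $(r,d)\in\Z^2$ with $r>0$, or with $r=0$ and $d\geq0$. Consider a finite sequence of effective vectors whose sum $\ba$ has positive rank.
\begin{itemize}
\item The sequence is \emph{admissible} if all its partial sums lie on or below the line $\mathbb R\ba$. The partial sums on this line then cut the nonzero terms into consecutive \emph{blocks}.
\item An \emph{adapted flag} in a semistable bundle of class $\ba$ is a chain of subbundles whose classes are exactly the partial sums on the line. It has one graded piece for each block, and these pieces are semistable.
\end{itemize}
A matrix of effective vectors is \emph{admissible} if all its rows and columns are. We list the HN graded pieces of a bundle in order of decreasing slope. Given $\cD$ and $\cF$, we write $\cG_1,\dots,\cG_m$ for the HN graded pieces of $\cD$ followed by those of $\cF$.

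\begin{theorem}\label{main polygon}
Let $F$ be any perfectoid field over $\F_q$, and let $\cD$ and $\cF$ be vector bundles on $X_F$. Let $\mathscr P$ be the polygon with edges $\mathbf h_1,\dots,\mathbf h_l\in\Z_{>0}\times\Z$ of strictly decreasing slopes. There is an exact sequence \eqref{ses} with $\HN(\cE)=\mathscr P$ if and only if there is an admissible $m\times l$ matrix, with row sums $\cl(\cG_j)$ and column sums $\mathbf h_k$, such that each $\cG_j$ has a flag adapted to the $j$-th row.
\end{theorem}

Our second result prescribes $\cE$ itself. Let $\cH_1,\dots,\cH_l$ be its HN graded pieces. An admissible matrix defines a bipartite graph: the vertices are the row blocks and the column blocks, and each nonzero entry is an edge joining the two blocks which contain it. Adapted flags in all $\cG_j$ and $\cH_k$ attach a semistable bundle to each vertex. When $F\supset\Fqbar$, we say that a bundle has \emph{pro-$p$ monodromy} if the Galois representations of its HN graded pieces have pro-$p$ images (Definition \ref{monodromy}).

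\begin{theorem}\label{main iso}
Let $F$ be a perfectoid field containing $\Fqbar$, and let $\cD$, $\cE$ and $\cF$ be vector bundles on $X_F$ with pro-$p$ monodromy. There is an exact sequence \eqref{ses} if and only if there are an admissible matrix with row sums $\cl(\cG_j)$ and column sums $\cl(\cH_k)$, and adapted flags in all $\cG_j$ and $\cH_k$, such that every connected component of the graph has the following properties:
\begin{enumerate}[label=(\roman*)]
\item\label{cond det} The tensor product of the determinants of the bundles at its row blocks is isomorphic to the corresponding product for its column blocks.
\item\label{cond iso} If it has only one edge, the bundles at its two vertices are isomorphic.
\end{enumerate}
\end{theorem}

\begin{cor}\label{main base}
Let $S$ be a nonempty affinoid perfectoid space over $\Fqbar$. Three direct sums of the standard stable bundles $\cO(\lambda)$ fit into an exact sequence \eqref{ses} on the relative curve $X_S$ if and only if they do so over an algebraically closed field. Thus, for these bundles, the criteria of \cite{Hong} and \cite{CT} hold over $S$ without passing to a cover.
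\end{cor}

We add a few comments on these results. For algebraically closed $F$, adapted flags always exist and \ref{cond det} and \ref{cond iso} are automatic. Both theorems then reduce to a numerical condition, necessarily equivalent to that of Hong and Chen-Tong; our contribution concerns the other fields. There the flags impose a real condition, even when $\mathscr P$ shares no slope with $\cD$ or $\cF$ (Example \ref{example flags}). Every bundle over $F\supset\Fqbar$ acquires pro-$p$ monodromy over a finite tamely ramified extension, so Theorem \ref{main iso} covers all bundles when $F$ is tamely closed. Without the hypothesis on monodromy, its conditions remain necessary but are not sufficient, even for three semistable bundles (Example \ref{example tame}). In that generality we classify only the polygons.

Both theorems reduce to the case of three semistable terms. In \S\ref{sec generic} we treat this case with two terms prescribed, by a deformation argument. In \S\ref{sec prop} we prescribe all three terms: we write down an approximate exact sequence and correct it step by step. We do not use the classification of extensions over algebraically closed fields.

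\section{Vector bundles on the curve over a perfectoid field}

Let $\pi$ be a uniformizer of $E$, and let $\breve E$ be the completed maximal unramified extension of $E$. Let $C$ be the completion of an algebraic closure $\overline F$ of $F$. We scale its valuation $v$ so that $1\in v(F^\times)$.

\begin{defn}
For $r>0$ and $b=\sum_{k\gg-\infty}[x_k]\pi^k\in W_{\cO_E}(F)[1/\pi]$ with bounded $x_k$, set
\[ v_r(b)=\min_k\,(r\,v(x_k)+k).\]
Here $W_{\cO_E}(F)=F[\![\pi]\!]$ if $E$ has characteristic $p$. For a compact interval $I\subset(0,\infty)$ with rational endpoints, $B_I$ is the completion of the ring of such $b$ for $v_I=\min_{r\in I}v_r$. It is the ring of functions on an affinoid $Y_I$. These affinoids cover a space $Y$ with a Frobenius automorphism $\varphi$, and $Y/\varphi^{\Z}$ is the adic Fargues-Fontaine curve. We write $Y_r=Y_{[r,r]}$.
\end{defn}

Each $v_r$ is a valuation, $v_r\circ\varphi=v_{qr}$, and the finite sums $\sum[x_k]\pi^k$ are dense in $B_I$. Moreover
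\begin{equation}\label{teich}
v_r([x]\pm[y]-[x\pm y])\geq 1+r\min(v(x),v(y)).
\end{equation}
The schematic curve $X_F$ is a Dedekind scheme, so $\Ext^2$ vanishes between coherent sheaves. The residue field $k(x)$ at a closed point is perfectoid, and points of degree one exist. The two curves have the same vector bundles and cohomology. See \cite[Chapters 1 and 7]{FF} and \cite[\S II.2]{FS} for these facts. We give torsion sheaves the slope $+\infty$.

\begin{lemma}\label{units}
Every unit of $B_I$ has the form $[x]\pi^k(1+b)$ with $v_I(b)>0$. For any $r>0$, we have $v_r([x]\pi^k-1)>0$ if and only if $k=0$ and $v(x-1)>0$.
\end{lemma}

\begin{proof}
Approximate the unit and its inverse by finite sums $b_1$ and $b_2$. Then $v_r(b_1)+v_r(b_2)=0$ on a neighborhood of $I$. Both summands are concave in $r$, hence affine, so a single term of $b_1$ dominates on $I$. If $v_r([x]\pi^k-1)>0$, then $r'v(x)+k=0$ for all $r'$ near $r$, so that $k=v(x)=0$. The rest follows from \eqref{teich}.
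\end{proof}

\begin{defn}
For integers $n>0$ and $d$, let $\cS(n,d)$ be the vector bundle given by the free module of rank $n$ on $Y$ with generators $e_i$ $(i\in\Z)$, relations $e_{i+n}=\pi e_i$, and Frobenius $\Phi(e_i)=e_{i-d}$. Let $e_j^*$ be the linear form with $e_j^*(e_j)=1$ and $e_j^*(e_i)=0$ for $i\not\equiv j \pmod n$, and put $e_{ij}=e_i\otimes e_j^*$.

A \emph{weight} is a strictly increasing function $w:\Z\to\mathbb R$ with $w(i+n)=w(i)+1$. It defines valuations on sections and endomorphisms by
\[ v_r\Big(\sum_{i=1}^n b_ie_i\Big)=\min_i\,(v_r(b_i)+w(i)),\quad v_r\Big(\sum_{i,j=1}^n b_{ij}e_{ij}\Big)=\min_{i,j}\,(v_r(b_{ij})+w(i)-w(j)).\]
Unless stated otherwise we take $w(i)=i/n$. In that case $\theta(z):=\Phi z\Phi^{-1}$ satisfies $v_r(\theta(z))=v_{qr}(z)$ for every endomorphism $z$.
\end{defn}

\begin{theorem}[{\cite[Chapters 8 and 9]{FF}}]\label{FF theorem}
\leavevmode
\begin{enumerate}
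\item Every semistable bundle of class $(n,d)$ on $X_C$ is isomorphic to $\cS(n,d)\simeq\cO(d/n)^{\oplus g}$, where $g=\gcd(n,d)$. Its $H^1$ vanishes if $d\geq0$. Its automorphism group is $\GL_n(\breve E)^{\theta}\simeq\GL_g(D)$, where $D$ is the division algebra $\End(\cO(d/n))$. Tensor products of semistable bundles are semistable.
\item Pullback is an equivalence from vector bundles on $X_F$ to vector bundles on $X_C$ with a continuous semilinear $G_F$-action. It preserves classes and HN filtrations.
\end{enumerate}
\end{theorem}

\begin{defn}\label{monodromy}
Let $F\supset\Fqbar$. By Theorem \ref{FF theorem}, a semistable bundle of class $(n,d)$ on $X_F$ is the descent of $\cS(n,d)$ for an action $s\mapsto\rho(\sigma)\sigma(s)$, where $\rho:G_F\to\GL_g(D)$ is a continuous homomorphism, unique up to conjugation. We call $\rho$ its \emph{monodromy}. The monodromy of the determinant is the reduced norm of $\rho$.
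\end{defn}

\begin{remark}
The image of $\rho$ is compact, so it has an open normal pro-$p$ subgroup. We may enlarge this subgroup by the image of wild inertia. Hence $\rho$ has pro-$p$ image on the Galois group of a finite tamely ramified extension.
\end{remark}

\begin{prop}\label{cohomology}
Let $F$ be arbitrary, and let $\cV\neq0$ be a coherent sheaf on $X_F$.
\begin{enumerate}
\item If all slopes of $\cV$ are positive, then $H^1(X_F,\cV)=0$ and $\dim_EH^0(X_F,\cV)=\infty$.
\item If all slopes of $\cV$ are at most $0$, then $\dim_EH^0(X_F,\cV)<\infty$.
\item If all slopes of $\cV$ are negative, then $H^1(X_F,\cV)$ has infinite dimension and injects into $H^1(X_C,\cV)$.
\end{enumerate}
In particular, a filtration with semistable graded pieces of strictly decreasing slopes splits.
\end{prop}

\begin{proof}
Statement (1) is clear for torsion sheaves, so let $\cV$ be a bundle. By \cite[Proposition II.3.4]{FS}, the $H^1$ of a bundle with positive slopes vanishes after an \'etale cover of the base. Thus $H^1(X_{F'},\cV)=0$ for a finite extension $F'/F$. The trace along the finite \'etale cover $X_{F'}\to X_F$ is surjective on sheaves, hence on $H^1$, and so $H^1(X_F,\cV)=0$. Replacing $E$ by a totally ramified separable extension $E'$ tensors cohomology with $E'$ and multiplies slopes by $[E':E]$. We may therefore assume that the slopes exceed $1$. For a point $x$ of degree one we then have $H^1(\cV(-x))=0$, so $H^0(\cV)$ surjects onto $\cV\otimes k(x)$.

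Statement (2) follows by pullback to $X_C$. For (3), embed $\cV$ in a bundle $\cV'$ with quotient $k(x)$, where $\deg x=1$. Subsheaves of $\cV'$ have degree at most $0$, so $k(x)\to H^1(\cV)$ has finite-dimensional kernel by (2). Finally, an extension of $\cO$ by $\cV$ splits exactly when its largest slope is $0$, and this can be tested on $X_C$.
\end{proof}

\section{Extensions and admissible matrices}

In this section we translate the extension problem into separate problems for rows and columns, and we derive the necessary conditions. We say that a sheaf is \emph{filtered by} $\cA_1,\dots,\cA_k$ if it has a finite increasing filtration with these graded pieces, in this order.

\begin{prop}\label{two filtrations}
For coherent sheaves $\cG_1,\dots,\cG_m$ and $\cH_1,\dots,\cH_l$ on $X_F$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Some coherent sheaf is filtered both by $\cG_1,\dots,\cG_m$ and by $\cH_1,\dots,\cH_l$.
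\item There are coherent sheaves $\cE_{jk}$ such that each $\cG_j$ is filtered by $\cE_{j1},\dots,\cE_{jl}$ and each $\cH_k$ is filtered by $\cE_{1k},\dots,\cE_{mk}$.
\end{enumerate}
\end{prop}

\begin{proof}
The Zassenhaus lemma shows that (a) implies (b). For the converse we induct on $m$, using Grothendieck's construction of blended extensions \cite[IX, 9.3]{SGA}. Let $\cH_k'$ be the kernel of $\cH_k\to\cE_{mk}$. By induction, some sheaf $\cE'$ is filtered by $\cG_1,\dots,\cG_{m-1}$ and has a filtration $(\cE'_k)$ with graded pieces $\cH'_k$. Let $(\cQ_k)$ be the given filtration of $\cG_m$. It suffices to construct an increasing chain of exact sequences $0\to\cE_k'\to\cE_k\to\cQ_k\to0$ with $\cE_0=0$ and $\cE_k/\cE_{k-1}\simeq\cH_k$.

Given $\cE_{k-1}$, let $\cM$ be the pushout of $\cE_{k-1}$ and $\cE_k'$ along $\cE'_{k-1}$. Then $\cM/\cE'_{k-1}=\cQ_{k-1}\oplus\cH'_k$. The extensions $\cQ_k$ and $\cH_k$ define an element of $\Ext^1(\cE_{mk},\cQ_{k-1}\oplus\cH'_k)$. It lifts to $\Ext^1(\cE_{mk},\cM)$ because $\Ext^2$ vanishes, and we take $\cE_k$ to be the corresponding extension.
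\end{proof}

\begin{prop}\label{necessity}
Let $F$ be arbitrary. Every exact sequence \eqref{ses} of vector bundles on $X_F$ gives an admissible matrix and adapted flags with all the properties listed in Theorem \ref{main iso}.
\end{prop}

\begin{proof}
The bundle $\cE$ is filtered by the $\cG_j$ and by the $\cH_k$. Take $\cE_{jk}$ as in Proposition \ref{two filtrations}, and consider the matrix $(\cl(\cE_{jk}))$. The partial sums of a row or column are classes of subsheaves of a semistable bundle, so the matrix is admissible. The subsheaves whose classes lie on the line form an adapted flag. The bundle at each vertex is filtered by the $\cE_{jk}$ at the incident edges. This gives \ref{cond iso}, and shows that both products in \ref{cond det} equal the product of the $\det\cE_{jk}$ over the edges of the component.
\end{proof}

\section{Semistable extensions over an arbitrary perfectoid field}\label{sec generic}

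Our aim here is to complete two given semistable terms to an exact sequence with a semistable third term. Every bounded complex of coherent sheaves on $X_F$ is isomorphic in the derived category to the sum of its shifted cohomology sheaves. Following Le Bras \cite{LB}, we use the tilted heart $\mathscr A$ of objects $\cV\oplus\cV'[1]$, where $\cV$ has slopes $\geq0$ and $\cV'$ has slopes $<0$. It is an abelian category on which hypercohomology $H^0$ is left exact.

\begin{lemma}\label{faithful}
Let $u:\cK\to\cL$ be a morphism in $\mathscr A$, where $\cK$ has no nonzero semistable summand of slope $0$. If the induced map $H^0(X_F,\cK)\to H^0(X_C,\cL)$ is zero, then $u=0$.
\end{lemma}

\begin{proof}
By faithful flatness and Proposition \ref{cohomology}(3), $u$ induces zero on $H^0(X_F,-)$. Write $\ker u=\cK'\oplus\cK^0$, where $\cK^0$ is the part of slope $0$. On $X_F$ we have $H^0(\cK)=H^0(\ker u)$ and $H^1(\cK')=0$. Hence $H^0(\cK/\cK')\simeq H^0(\cK^0)$ has finite dimension. By Proposition \ref{cohomology}, the object $\cK/\cK'$ has only a part of slope $0$. Thus $\Hom(\cK,\cK/\cK')=0$, which forces $\cK'=\cK$.
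\end{proof}

The next lemma belongs to the theory of Banach-Colmez spaces. We include a proof which works for every $E$.

\begin{lemma}\label{banach}
The hypercohomology groups of bounded complexes of coherent sheaves on $X_C$ are $E$-Banach spaces, and morphisms in the derived category induce continuous maps.
\end{lemma}

\begin{proof}
The cohomology of a coherent sheaf $\cV$ is computed by the complex of Banach spaces $\Phi-1:\cV(Y_{[1,q]})\to\cV(Y_1)$, which is an exact functor of $\cV$. So maps of sheaves and connecting maps are continuous, and we only need $\Phi-1$ to have closed image. It is surjective if the slopes are $\geq0$. For $\cV=\cS(n,d)$ with $d<0$, we claim that
\[v_1(\Phi s-s)=\min(v_1(s),v_1(\Phi s)).\]
This suffices, as $v_{[1,q]}=\min(v_1,v_q)$. By density we may take $s$ to be a nonzero finite sum of terms $[x]e_i$. If the claim fails, the concave piecewise affine function $\psi(r)=v_r(s)$ satisfies $\psi(qr)=\psi(r)+d/n$ for $r$ near $1$. This is impossible, since the constant terms of the affine pieces of $\psi$ increase with $r$.
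\end{proof}

\begin{lemma}\label{perturb}
Let $T,T':U\to U'$ be continuous linear maps of $E$-Banach spaces, where $T$ has finite-dimensional kernel and closed image. If $\dim\ker(T+\eps T')\geq\dim\ker T$ for all $\eps\in E$, then $T'(\ker T)\subset\im T$.
\end{lemma}

\begin{proof}
Suppose that $Tu=0$ and $T'u\notin\im T$. Let $U_0$ be a closed complement of $\ker T$. The map $(u_0,c)\mapsto(T+\eps T')u_0+cT'u$ on $U_0\oplus E$ is a closed embedding for $\eps=0$, hence injective for small $\eps$. For small $\eps\neq0$, the map $T+\eps T'$ is therefore injective on $U_0\oplus Eu$, which has codimension $\dim\ker T-1$. This is a contradiction.
\end{proof}

\begin{theorem}\label{generic}
Let $\cF$ be a semistable bundle on $X_F$, or the sheaf $k(x)$ for a point $x$ of degree one.
\begin{enumerate}
\item If $\cD$ is a semistable bundle with $\mu(\cD)<\mu(\cF)$, then some extension of $\cF$ by $\cD$ is a semistable bundle.
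\item If $\cE$ is a semistable bundle with $\mu(\cE)<\mu(\cF)$ and $\rk\cE>\rk\cF$, then there is a surjection $\cE\to\cF$ with semistable kernel.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\cF=k(x)$, statement (1) follows by dualizing (2) for $\cD^\vee$. So assume in (1) that $\cF$ is a bundle. Put $(P,Q)=(\cF,\cD[1])$ in case (1) and $(P,Q)=(\cE,\cF)$ in case (2). Each $f\in\Hom(P,Q)$ gives a triangle $Z\to P\to Q\to Z[1]$. The degree $0$ cohomology sheaf of $Z$ is a nonzero bundle. Let $W$ be the first step of its HN filtration, write $Z\simeq W\oplus Z'$, and let $\iota:W\to P$ be the induced map. We have $\mu(W)\leq\mu(P)$, and $\mu(W)>\mu(\cD)$ in case (1).

As $f$ varies, $\mu(W)$ is bounded below and has bounded denominator. Choose $f$ so that $(\mu(W),\rk W)$ is lexicographically minimal. We will show that $Z'=0$, which proves the theorem.

Write $\Hom_C$ for morphisms on $X_C$. Since $\Hom_C(W,Q[-1])=0$, we have an exact sequence
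\[0\lra\Hom_C(W,Z)\lra\Hom_C(W,P)\xrightarrow{\ f_*\ }\Hom_C(W,Q)\lra\Hom_C(W,Z[1])\lra0,\]
where surjectivity on the right comes from $\mu(W)\leq\mu(P)$. Thus $f_*$ has kernel of dimension $(\rk W)^2$, and it has closed image by Lemma \ref{banach}. For any other $f_1\in\Hom(P,Q)$, with associated bundle $W_1$, the kernel of $f_{1*}$ on $\Hom_C(W,P)$ contains $\Hom_C(W,W_1)$. By minimality its dimension is at least $(\rk W)^2$. Lemma \ref{perturb} now gives $g\iota\in\im f_*$ for every $g\in\Hom(P,Q)$ defined on $X_F$.

The maps $\iota$ and $Q\to Z'[1]$ define a morphism
\[u:P^\vee\otimes Q\lra W^\vee\otimes Z'[1].\]
Both objects lie in $\mathscr A$. For the target, this holds because the degree $0$ cohomology of $Z'$ has slopes $<\mu(W)$, while the degree $1$ cohomology is zero in case (1) and is a quotient of $\cF$ in case (2). The source has no part of slope $0$. By the previous paragraph and Lemma \ref{faithful}, we get $u=0$.

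If $\cF$ is a bundle, then $\Ext^1_C(Q,Q)=0$, so the maps $\Hom_C(P,Q)\to\Hom_C(Z,Q)\to\Hom_C(W,Q)$ are surjective. If $\cF=k(x)$, their composite is surjective provided that $W$ is saturated in $\cE$. In these cases $u$ is surjective on $H^0(X_C,-)$, by the exact sequence above. So $H^0(X_C,W^\vee\otimes Z'[1])=0$, and $Z'=0$. In the remaining case $f\neq0$, so $Z=\ker f$, and
\[\mu(W)\leq\mu(\cE)-1/\rk W\leq\mu(Z).\]
Again $Z'=0$.
\end{proof}

\section{Semistable extensions with prescribed monodromy}\label{sec prop}

In this section we assume $F\supset\Fqbar$ and show that, for three semistable bundles of increasing slopes with pro-$p$ monodromy, rank and determinant are the only obstructions. We first present such a bundle as a small perturbation of $\cS(n,d)$. This is a variant of overconvergence as in \cite{KL}, proved with the trace argument of Tate \cite{Tate}.

\begin{lemma}\label{small basis}
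A continuous homomorphism $\rho:G_F\to\GL_n(\breve E)^\theta$ with pro-$p$ image has a conjugate with the following property. For every $\eps>0$ there is a matrix
\[h=1+\sum_{j=1}^n\sum_{i>j}[y_{ij}]e_{ij},\qquad y_{ij}\in\overline F,\quad v(y_{ij})\geq-\eps,\]
such that $\rho(\sigma)\sigma(h)=h$ for all $\sigma\in G_F$.
\end{lemma}

\begin{proof}
Let $\mathfrak I_k$ be the group of sums $\sum_{j=1}^n\sum_{i\geq j+k}[y_{ij}]e_{ij}$ with $y_{ij}\in\overline F$. Then $\mathfrak I_k\mathfrak I_{k'}\subset\mathfrak I_{k+k'}$ and $\mathfrak I_k/\mathfrak I_{k+1}\simeq\overline F^{\,n}$. The shift $\omega:e_i\mapsto e_{i+1}$ identifies the $g$ stable summands of $\cS(n,d)$ given by the classes of $i$ modulo $g$. The ring $\cO_D$ is generated by integral diagonal matrices and the uniformizer $\omega^g$. Hence $1+\mathfrak I_1$ contains the elements of $\GL_g(\cO_D)$ which are lower unitriangular modulo $\omega^g$. By compactness and Sylow's theorem, we can conjugate $\rho$ into $1+\mathfrak I_1$.

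Starting from $h_1=1$, suppose that $h_k\in1+\mathfrak I_1$ has coefficients in a finite extension of $F$, all of valuation $\geq-\eps_k$ with $0\leq\eps_k<\eps$, and that $\rho(\sigma)\sigma(h_k)-h_k\in\mathfrak I_k$ for all $\sigma$. The image $c(\sigma)\in\overline F^{\,n}$ of this difference has valuation $\geq-\eps_k$. It is a cocycle for the usual action, so it is inflated from a finite group $\Gal(F'/F)$. Choose $a\in F'$ of trace $1$. Replacing $a$ by a $p$-power root, we may assume $v(a)>\eps_k-\eps$. The vector $y=\sum_\sigma\sigma(a)c(\sigma)$ satisfies $\sigma(y)-y=-c(\sigma)$. So $h_{k+1}=h_k+\sum_j[y_j]e_{j+k,j}$ has the same properties for $k+1$. We take $h=\lim h_k$.
\end{proof}

\begin{defn}
Fix an integer $N>0$ and a strictly increasing family $(r_s)_{s\in\frac12\Z}$ of positive rational numbers with $r_{s+N}=qr_s$. Put $J_s=[r_s,r_{s+1/2}]$. A family $(z_s)$ of endomorphisms of $\cS=\cS(n,d)$, defined over the $Y_{r_s}$ or over the $Y_{J_s}$, is \emph{periodic} if $\theta(z_{s+N})=z_s$. A \emph{gluing datum} $\gamma$ is a periodic family of automorphisms over the $Y_{r_s}$. Gluing $\cS|_{Y_{J_{s-1/2}}}$ to $\cS|_{Y_{J_s}}$ by $\gamma_s$ for all $s$ gives a vector bundle $\cS_\gamma$ on $X_F$.
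\end{defn}

For a periodic family of automorphisms $z_s$ over $Y_{J_s}$, the gluing datum $(z_s\gamma_sz_{s-1/2}^{-1})$ defines a bundle isomorphic to $\cS_\gamma$.

\begin{lemma}\label{small gluing}
Fix a weight $w$. Every semistable bundle of class $(n,d)$ with pro-$p$ monodromy is isomorphic to some $\cS_\alpha$, where $\alpha_s=1$ for $s\not\equiv\frac12\pmod N$ and $v_{r_{1/2}}(\alpha_{1/2}-1)>0$ with respect to $w$.
\end{lemma}

\begin{proof}
Take $h$ as in Lemma \ref{small basis}. For small $\eps$, both $h-1$ and $\theta(h)-1$ have positive valuation with respect to $w$ on $I=[r_{1/2},qr_{1/2}]$. The columns of $h$ form a Galois invariant basis over $C$, so they trivialize the bundle on $Y_I$. Transporting this trivialization by Frobenius gives a gluing datum with $\alpha_{1/2}=h^{-1}\theta(h)$.
\end{proof}

\begin{defn}\label{type}
Let $t\in F$ be a pseudouniformizer. A point $x\in X_F$ of degree one has \emph{type $t$} if there are an interval $I$ with $1/v(t^{q-1})$ in its interior and an element $u\in B_I$ with $v_I(u-1)>0$, such that the preimage of $x$ in $Y$ is the sum of the Frobenius translates of the divisor of $\pi u+[t^{q-1}]$ on $Y_I$.
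\end{defn}

\begin{lemma}\label{prescribed det}
Let $\cL$ be a line bundle on $X_F$ with pro-$p$ monodromy.
\begin{enumerate}
\item For every $n>0$, $\cL$ is the determinant of a semistable bundle of rank $n$ with pro-$p$ monodromy.
\item If $\deg\cL=1$, then for every pseudouniformizer $t$ there is a point $x$ of type $t$ with $\cL\simeq\cO(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monodromy of $\cL$ takes values in $1+\pi\cO_E$. Let $E'$ be a maximal unramified subfield of the algebra $D$ for the class $(n,\deg\cL)$. The norm $1+\pi\cO_{E'}\to1+\pi\cO_E$ is a surjection of pro-$p$ groups. As $G_F$ has $p$-cohomological dimension at most $1$, the monodromy lifts along it \cite[I.3.4 and II.2.2]{Serre}. Placing the lift in one diagonal entry of $\GL_g(D)$ proves (1).

For (2), apply Lemma \ref{small basis} to $\cL$ with $\eps<(1-1/q)v(t)$, and write $h=\sum_{i\geq0}[y_i]\pi^i$ with $y_0=1$. The series
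\[b=\sum_{k\in\Z}\pi^{-k}\varphi^k([t]h)=\sum_{k,i}\pi^{i-k}[(ty_i)^{q^k}]\]
converges at all radii and defines a Galois invariant section of $\cL$. Put $r=1/v(t^{q-1})$. At every radius, a term $(k,i)$ with $i>0$ has larger valuation than the term $(k-1,0)$. Among the terms $(k,0)$, a single one dominates at each radius outside $q^{\Z}r$, and exactly those with $k=0,1$ dominate at $r$. So near $r$ the invariant function $\pi[t]^{-1}b/h$ has the form $\pi u+[t^{q-1}]$, and the zero of the section has type $t$.
\end{proof}

\begin{theorem}\label{triangle}
Let $\cD$ and $\cE$ be semistable bundles with pro-$p$ monodromy, and put $n=\rk\cE$. Let $\cF$ be either a semistable bundle with pro-$p$ monodromy and $\mu(\cF)>\mu(\cD)$, or the sheaf $k(x)$ for a point $x$ of type $t^n$ with $t\in F$. If $\rk\cE=\rk\cD+\rk\cF$ and $\det\cE\simeq\det\cD\otimes\det\cF$, then there is an exact sequence \eqref{ses}.
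\end{theorem}

\begin{remark}
Successive approximation of Frobenius matrices is familiar from Hartl-Pink \cite{HP} and Kedlaya \cite{Ked}. The pattern of the maps in Step 2 is suggested by three families of parallel lines on a torus, as in \cite{PZ} and \cite{GK}.
\end{remark}

\begin{proof}
Write $(a,d')$, $(n,d)$ and $(c,d'')$ for the classes of $\cD$, $\cE$ and $\cF$, and put $N=ad''-cd'>0$. Let $\cS'=\cS(a,d')$, $\cS=\cS(n,d)$ and $\cS''=\cS(c,d'')$, with generators $e'_m$, $e_i$ and $e''_l$. If $c=0$, then $a=N=n$, and everything involving $\cS''$ is to be omitted. Congruences are modulo $n$ unless stated otherwise, and $\tau$ always denotes an integer.

\smallskip
\emph{Step 1: coefficients.} If $c>0$, let $t$ be any pseudouniformizer. In both cases scale $v$ so that $v(t)=1$. Choose strictly decreasing positive rational numbers $(\nu_s)_{s\in\frac12\Z}$ with $\nu_{s-N}=q\nu_s$, and put
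\[r_s=\frac1{n\nu_s},\qquad I_\tau=[r_{\tau-1/2},r_{\tau+1/2}],\qquad\lambda'(\tau)=\sum_{k\geq1}\nu_{\tau+ka},\qquad\lambda''(\tau)=\sum_{k\geq0}\nu_{\tau+kc}.\]
These sums are rational. If $c>0$, we scale the $\nu_s$ so that all $\nu_\tau$, $\lambda'(\tau)$ and $\lambda''(\tau)$ lie in $\Z[1/p]$. If $c=0$, we take $\nu_0=q-1$, so that $\nu_\tau,\lambda'(\tau)\in\Z[1/p]$ for $\tau\equiv0$. In that case we also take $\nu_{\pm1/2}$ so close to $\nu_0$ that $I_0$ lies in the interval given for $x$ by Definition \ref{type}.

For $\tau\equiv ai$, choose $\zeta_{\tau,i}\in\Fqbar^\times$, depending on $i$ only modulo $n$, such that
\[\zeta_{\tau-N,i-d}=\zeta_{\tau,i}^q,\qquad\zeta_{\tau,i}/\zeta_{\tau,j}\notin\F_{q^n}\ \text{ for } i\not\equiv j.\]
It suffices to make the choice for $0\leq\tau<N$. If $c=0$, we rescale by a common factor so that $\prod_{i=1}^n\zeta_{0,i}=(-1)^{n-1}$. Put $\xi_{\tau,i}=[\zeta_{\tau,i}t^{\nu_\tau}]$.

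Next choose $b'_{m,i}\in\cO_{\breve E}^\times\cdot[t^{\lambda'(ai-nm)}]$ and $b''_{l,i}\in\cO_{\breve E}^\times\cdot[t^{\lambda''(nl-ci)}]$, for $m,l,i\in\Z$, with
\begin{align*}
b'_{m,i-1}&=\xi_{ai-nm,i}\,b'_{m,i},& b'_{m+a,i+n}&=b'_{m,i},& b'_{m-d',i-d}&=\varphi(b'_{m,i}),\\
b''_{l,i}&=-\xi_{nl-ci,i}\,b''_{l,i-1},& b''_{l+c,i+n}&=b''_{l,i},& b''_{l-d'',i-d}&=\varphi(b''_{l,i}).
\end{align*}
This is possible. The first two conditions determine $b'_{m,i}$ up to a unit depending only on $m$ modulo $a$. The failure of the third condition is again such a unit, and it can be removed because $z\mapsto\varphi^k(z)/z$ is surjective on $\cO_{\breve E}^\times$ for $k\geq1$. The same argument applies to $b''$.

\smallskip
\emph{Step 2: local exact sequences.} For $s\in\frac12\Z$, define $f_s:\cS'\to\cS$ and $g_s:\cS\to\cS''$ on $Y$ by
\[f_s(e'_m)=\sum_{0\leq s-(ai-nm)\leq a}b'_{m,i}\,e_i,\qquad (e''_l)^*\circ g_s=\sum_{0\leq(nl-ci)-s\leq c}b''_{l,i}\,e_i^*,\]
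where the sums are over $i$. We have $\Phi f_{s+N}=f_s\Phi$ and $\Phi g_{s+N}=g_s\Phi$.

For $s\notin\Z$, each sum has one term. Call $i$ \emph{occupied at $s$} if $s-ai\in(0,a)+n\Z$, and \emph{vacant at $s$} otherwise. Then $f_s$ identifies $\cS'$ with the span of the occupied $e_i$. The map $g_s$ kills this span and identifies the span of the vacant $e_i$ with $\cS''$. For integers $\tau$, the recursions in Step 1 give
\begin{equation}\label{eps}
f_\tau=\eps_\tau^\pm f_{\tau\pm1/2},\qquad g_\tau\eps_\tau^\pm=g_{\tau\pm1/2},
\end{equation}
where
\[\eps_\tau^+=1+\sum_i\xi_{\tau,i}\,e_{i-1,i},\qquad\eps_\tau^-=1+\sum_i\xi_{\tau,i}^{-1}\,e_{i,i-1},\]
and $i$ runs over the classes modulo $n$ with $ai\equiv\tau$. Since $v_r(\xi_{\tau,i})=r/(nr_\tau)$, we have
\begin{equation}\label{eps small}
v_{r_{\tau\pm1/2}}(\eps_\tau^\pm-1)>0.
\end{equation}
If $c>0$, the pairs $\{i-1,i\}$ in these sums are disjoint modulo $n$. So $\eps^\pm_\tau$ is unipotent, and $(f_\tau,g_\tau)$ is a short exact sequence.

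If $c=0$, then $\det\eps_0^+=1+\kappa\pi^{-1}[t^{n(q-1)}]$, where $\kappa=(-1)^{n-1}[(-1)^{n-1}]\in1+\pi\cO_E$. Take $u$ as in Definition \ref{type}. We add $(\kappa u-1)e_{11}$ to $\eps_0^+$ and $(\kappa u-1)\xi_{0,1}^{-1}e_{10}$ to $\eps_0^-$. Both changes have the same effect on $f_0$, and \eqref{eps small} is preserved. We modify $f_\tau$ for all $\tau\equiv0$ by periodicity. Now $\det f_0$ is a unit times $\pi u+[t^{n(q-1)}]$ on $Y_{I_0}$. Hence, for every $\tau$, the function $\det f_\tau$ cuts out the preimage of $x$ in $Y_{I_\tau}$.

\smallskip
\emph{Step 3: an approximate solution.} Let $r=r_{1/2}$. Through $f_{1/2}$ and $g_{1/2}$, the valuation $v_r$ on $\cS$ gives $e'_m$ and $e''_l$ the values
\[w'(m)=\min_i\big(i/n+r\lambda'(ai-nm)\big),\qquad w''(l)=\max_i\big(i/n-r\lambda''(nl-ci)\big).\]
Indeed, in either expression the $i$-th term exceeds the previous one by $1/n-r\nu_\tau$, with $\tau=ai-nm$ or $\tau=nl-ci$ respectively. This has the sign of $\tau-\frac12$, so the extremum is attained at the index which occurs in $f_{1/2}$ or $g_{1/2}$. As $\lambda'$ and $\lambda''$ are decreasing, replacing $i$ by $i+1$ gives $w'(m+1)\geq w'(m)+1/n$ and $w''(l+1)\geq w''(l)+1/n$. Thus $w'$ and $w''$ are weights.

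Apply Lemma \ref{small gluing} with the weights $w'$, $w''$ and $i/n$ to write $\cD\simeq\cS'_{\alpha'}$, $\cF\simeq\cS''_{\alpha''}$ and $\cE\simeq\cS_\beta$. For $s\notin\Z$, let $\alpha_s$ be the automorphism of $\cS$ which acts by $\alpha'_s$ on the occupied span and by $\alpha_s''$ on the vacant span. Define a gluing datum by
\begin{equation}\label{gamma}
\gamma_\tau=1,\qquad\gamma_{\tau+1/2}=\eps^-_{\tau+1}\,\alpha_{\tau+1/2}\,(\eps_\tau^+)^{-1}.
\end{equation}
By \eqref{eps}, for $s=\tau+\frac12$ we have $\gamma_sf_\tau=f_{\tau+1}\alpha'_s$ and $g_{\tau+1}\gamma_s=\alpha_s''g_\tau$. So the maps $f_\tau$ and $g_\tau$ on the $Y_{I_\tau}$ glue, and we obtain an exact sequence
\begin{equation}\label{approx}
0\lra\cD\lra\cS_\gamma\lra\cF\lra0.
\end{equation}
For $c=0$, the cokernel is $k(x)$ by the computation of $\det f_\tau$. All $\gamma_s-1$ and $\beta_s-1$ have positive valuation.

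By hypothesis $\det\cS_\gamma\simeq\det\cS_\beta$. So there are units $b_s\in B_{J_s}$ with $\varphi(b_{s+N})=b_s$ and $\det\gamma_s=b_sb_{s-1/2}^{-1}\det\beta_s$. By Lemma \ref{units}, there is a single monomial $[y]\pi^k$ with $v_{J_s}(b_s/[y]\pi^k-1)>0$ for all $s$. Periodicity gives $v(y^{q-1}-1)>0$, so we may take $y\in\F_q^\times$. Dividing by $[y]\pi^k\in E^\times$, we may assume $v_{J_s}(b_s-1)>0$. Put $z_s=1+(b_s-1)e_{11}$ for $0\leq s<N$, extend periodically, and replace $\beta_s$ by $z_s\beta_sz_{s-1/2}^{-1}$. We now have
\begin{equation}\label{same det}
\det\gamma_s=\det\beta_s\quad\text{for all }s.
\end{equation}
Fix $\delta\in(0,1]$ which bounds from below the valuations in \eqref{eps small} and those of all $\gamma_s-1$ and $\beta_s-1$.

\smallskip
\emph{Step 4: corrections.} For $\ell\geq\delta$, a \emph{move of level $\ell$} is one of the following operations, performed periodically.
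\begin{enumerate}[label=(M\arabic*)]
\item Replace $\beta_s$ by $z_s\beta_sz_{s-1/2}^{-1}$, where $\det z_s=1$ and $v_{J_s}(z_s-1)\geq\ell$.
\item If $c>0$, replace $\gamma_s$ by $\gamma_s(1+u_s)$, where $u_sf_{\lfloor s\rfloor}=0$, $g_{\lfloor s\rfloor}u_s=0$ and $v_{r_s}(u_s)\geq\ell$.
\item If $c=0$, replace $f_\tau$ by $z_\tau f_\tau z'_\tau$, where $\det z_\tau\det z'_\tau=1$ and both $v_{I_\tau}(z_\tau-1)$ and $v_{I_\tau}(z'_\tau-1)$ are at least $\ell$. Redefine $\eps_\tau^\pm$ and $\gamma$ by \eqref{eps} and \eqref{gamma}.
\end{enumerate}
Moves preserve the existence of \eqref{approx}, the isomorphism class of $\cS_\beta$, the equality \eqref{same det}, and the bound $\delta$. For (M3), note that conjugation by $f_s$ with $s\notin\Z$ preserves valuations, since for $c=0$ this map is a shift whose coefficients all have the same valuation. In Step 5 we prove the following.

\smallskip
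\noindent\emph{Claim. If $v_{r_s}(\gamma_s-\beta_s)\geq\ell$ for all $s$, then finitely many moves of level $\ell$ achieve $v_{r_s}(\gamma_s-\beta_s)\geq\ell+\delta$ for all $s$.}
\smallskip

Apply this with $\ell=\delta,2\delta,\dots$. The products of the correction factors converge, and in the limit $\gamma=\beta$. Then \eqref{approx} is the required sequence.

\smallskip
\emph{Step 5: proof of the claim.} Let $\Gamma$ be the additive group of periodic families of endomorphisms of $\cS$ over the $Y_{r_s}$ with valuation $\geq\ell$, modulo those with valuation $\geq\ell+\delta$. A move of level $\ell$ changes the class of $\gamma-\beta$ in $\Gamma$ by an element which depends only on the move. This element is $z_{s-1/2}-z_s$ at $s$ for (M1), and $u_s$ at $s$ for (M2). For (M3), each $\tau$ contributes
\[\mp\big((z_\tau-1)+f_{\tau\pm1/2}(z'_\tau-1)f_{\tau\pm1/2}^{-1}\big)\quad\text{at }\tau\pm\tfrac12.\]
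Let $\Gamma_0$ be the subgroup generated by these elements. Since moves can be inverted, it suffices to show that $\gamma-\beta\in\Gamma_0$.

For an endomorphism $A$ with $v_{r_s}(A)\geq\ell$, let $\langle A\rangle_s\in\Gamma/\Gamma_0$ be the class of the periodic family which is $A$ at $s$ and vanishes outside $s+N\Z$. By \eqref{same det}, the trace of $\gamma_s-\beta_s$ has valuation $\geq\ell+\delta$. So the class of $\gamma-\beta$ is a finite sum of elements $\langle A\rangle_s$ with
\[A=[y]e_{ij}\ \ (i\not\equiv j)\qquad\text{or}\qquad A=[y](e_{ij}-e_{i-1,j-1})\ \ (i\equiv j),\]
where $s$ lies in the set $T=\{s:r_sv(y)+(i-j)/n\geq\ell\}$. This set is a half-line or all of $\frac12\Z$. If $s,s+\frac12\in T$, apply (M1) on $J_s$ with $1+A$ in the first case, and with $(1+[y]e_{ij})(1+[y]e_{i-1,j-1})^{-1}$ in the second. This gives $\langle A\rangle_s=\langle A\rangle_{s+1/2}$. So the class is independent of $s\in T$. We denote it by $\langle A\rangle$ and show that it vanishes.

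Suppose first that $ai\not\equiv aj$, so that $c>0$. Modulo $n$, the values of $s$ at which $i$ is occupied and those at which $j$ is occupied form distinct arcs of the same length. Hence there is $s=\tau+\frac12\in T$ at which $i$ is occupied and $j$ is vacant. The move (M2) with $u_s=\eps_\tau^+A(\eps_\tau^+)^{-1}$ gives $\langle A\rangle=0$.

Suppose now that $ai\equiv aj$. Take any $\tau\equiv ai$ with $\tau\pm\frac12\in T$, and put $\eta=\zeta_{\tau,i}/\zeta_{\tau,j}$. We assert that
\begin{equation}\label{relation}
\big\langle[y]e_{ij}-[y\eta]e_{i-1,j-1}\big\rangle=0.
\end{equation}
If $c>0$, apply (M2) with
\[u_\tau=[y]\,(e_i+\xi_{\tau,i}e_{i-1})\otimes(e_j^*-\xi_{\tau,j}^{-1}e_{j-1}^*).\]
This is allowed: the vector lies in the image of $f_\tau$, the linear form factors through $g_\tau$, and all four terms have the same valuation at $r_\tau$. The terms in $e_{i-1,j}$ and $e_{i,j-1}$ have class zero by the previous case, and \eqref{relation} follows. If $c=0$, apply (M3) with
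\[z'_\tau=1+f_{\tau+1/2}^{-1}\,[y]e_{ij}\,f_{\tau+1/2},\]
taking $z_\tau=1$ if $i\not\equiv j$ and $z_\tau=(1+[y]e_{ij})^{-1}$ if $i\equiv j$. Since $f_{\tau-1/2}f_{\tau+1/2}^{-1}$ sends each $e_k$ to $\xi_{\tau,k}e_{k-1}$, we again obtain \eqref{relation}.

If $i\equiv j$, then $\eta=1$, and \eqref{relation} says that $\langle A\rangle=0$. If $i\not\equiv j$, choose $\tau$ so that \eqref{relation} also applies at $\tau-nN$, where $\eta$ is replaced by $\eta^{q^n}\neq\eta$. For every $y'$ with $v(y')=v(y)$, we get
\[\big\langle[y'\eta^{-1}]e_{ij}\big\rangle=\big\langle[y']e_{i-1,j-1}\big\rangle=\big\langle[y'\eta^{-q^n}]e_{ij}\big\rangle.\]
Taking $y'=y/(\eta^{-1}-\eta^{-q^n})$ and using \eqref{teich}, we find $\langle A\rangle=0$.
\end{proof}

\section{Classification of extensions}

We now prove the results of the introduction. We first pass from two graded pieces to several by cutting a polygon into triangles, in the spirit of \cite{BFH}.

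\begin{prop}\label{blocks}
Let $\cG$ be a semistable bundle on $X_F$. Let each of $\cA_1,\dots,\cA_k$ be a semistable bundle or the residue field at a point of degree one. Assume that $k\geq2$, and that their classes form an admissible sequence with one block and with sum $\cl(\cG)$.
\begin{enumerate}
\item Some semistable bundle is filtered by $\cA_1,\dots,\cA_k$.
\item The bundle $\cG$ is filtered by $\cA_1',\cA_2,\dots,\cA_k$ for some semistable bundle $\cA_1'$.
\item Assume that $F\supset\Fqbar$, that all the bundles have pro-$p$ monodromy, and that each of the points has a type which is a $(\rk\cG)!$-th power. If $\det\cG\simeq\bigotimes_i\det\cA_i$, then $\cG$ is filtered by $\cA_1,\dots,\cA_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\mu(\cA_1)<\mu(\cG)<\mu(\cA_k)$. For $k=2$, the assertions are Theorems \ref{generic} and \ref{triangle}. For $k>2$, choose $i$ with $\mu(\cA_i)<\mu(\cA_{i+1})$. We replace this pair by a semistable bundle $\cB$ of class $\cl(\cA_i)+\cl(\cA_{i+1})$ and use induction; the new sequence is still admissible with one block.

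For (1), and for (2) when $i>1$, take $\cB$ to be the extension given by Theorem \ref{generic}(1). For (2) when $i=1$, induction gives a filtration of $\cG$ whose first piece is semistable of class $\cl(\cB)$. Theorem \ref{generic}(2) maps this piece onto $\cA_2$ with semistable kernel. For (3), take $\cB$ with pro-$p$ monodromy and determinant $\det\cA_i\otimes\det\cA_{i+1}$, using Lemma \ref{prescribed det}(1). It is an extension of $\cA_{i+1}$ by $\cA_i$ by Theorem \ref{triangle}.

The last step uses that $\cO(x)$ has pro-$p$ monodromy when $x$ has a type. To see this, apply the construction of \eqref{approx} with $n=1$ and $\cD=\cO$. It gives $\cO(x)\simeq\cS(1,1)_\gamma$ with all $v_{r_s}(\gamma_s-1)>0$. By the argument leading to \eqref{same det}, there is an isomorphism with $\cO(1)$ over $C$ given by units $b_s$ with $v_{J_s}(b_s-1)>0$. So the monodromy takes values in $1+\pi\cO_E$.
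\end{proof}

For an entry $(0,d)$ of a matrix, we will use a sum of residue fields at $d$ distinct points of degree one. Replacing this entry by $d$ entries $(0,1)$ creates no new block, and a sheaf filtered by these residue fields is their direct sum. So Proposition \ref{blocks} also applies to such sheaves. There are infinitely many points of degree one, as $H^0(X_F,\cO(1))$ has infinite dimension. Note also that the first entry of a block has positive rank.

\begin{proof}[Proof of Theorem \ref{main polygon}]
Necessity follows from Proposition \ref{necessity}. Conversely, let $(\ba_{jk})$ be a matrix with adapted flags as in the statement. Put $\cE_{jk}=0$ when $\ba_{jk}=0$. For each entry of a row block other than the first, choose a sheaf $\cE_{jk}$ of class $\ba_{jk}$ which is a semistable bundle or a sum of residue fields as above. By Proposition \ref{blocks}(2), we can choose a semistable bundle for the first entry so that the corresponding graded piece of the flag is filtered by the $\cE_{jk}$ of the block. For a block with one entry, we take that graded piece itself. Then $\cG_j$ is filtered by $\cE_{j1},\dots,\cE_{jl}$.

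By Proposition \ref{blocks}(1), the sheaves in each block of the $k$-th column filter a semistable bundle whose slope is that of $\mathbf h_k$. Let $\cH_k$ be the direct sum of these bundles. Proposition \ref{two filtrations} gives a sheaf $\cE$ filtered both by the $\cG_j$ and by the $\cH_k$. The second filtration shows that $\cE$ is a bundle with HN polygon $\mathscr P$. By Proposition \ref{cohomology}, a sheaf filtered by the HN graded pieces of $\cD$ is isomorphic to $\cD$, and likewise for $\cF$. So the first filtration gives \eqref{ses}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main iso}]
Necessity is Proposition \ref{necessity}. Conversely, take a matrix $(\ba_{jk})$ and flags as in the statement. The bundles at the vertices have pro-$p$ monodromy, because their Galois representations are subquotients of those of the $\cG_j$ and $\cH_k$.

We first attach to each edge a line bundle $\cL_{jk}$ with pro-$p$ monodromy and with the degree of $\ba_{jk}$, so that the product over the edges at each vertex is the determinant at that vertex. In each component, choose a rooted spanning tree and choose the $\cL_{jk}$ outside it freely. The equations at the vertices other than the root determine the remaining $\cL_{jk}$, starting from the leaves, and these have the right degrees. Since the graph is bipartite, the equation at the root follows from \ref{cond det}.

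Next we choose $\cE_{jk}$ of class $\ba_{jk}$ and determinant $\cL_{jk}$ for each nonzero entry.
\begin{itemize}
\item If the entry forms a row block or a column block by itself, take the bundle at that vertex. By \ref{cond iso}, there is no conflict when it forms both.
\item For any other entry of positive rank, take a bundle given by Lemma \ref{prescribed det}(1).
\item For an entry $(0,d)$, write $\cL_{jk}$ as a product of $d$ line bundles of degree one with pro-$p$ monodromy. Apply Lemma \ref{prescribed det}(2) to them, with types which are $(\rk\cE)!$-th powers and whose valuations lie in distinct $q^{\Z}$-orbits. The resulting points are distinct, and we take the sum of their residue fields.
\end{itemize}
The bundle at each vertex is now filtered by the $\cE_{jk}$ in its block. This holds by construction for a block with one entry, and by Proposition \ref{blocks}(3) otherwise. By Proposition \ref{two filtrations}, some sheaf is filtered both by the $\cG_j$ and by the $\cH_k$. By Proposition \ref{cohomology}, it is isomorphic to $\cE$ and is an extension of $\cF$ by $\cD$.
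\end{proof}

\begin{proof}[Proof of Corollary \ref{main base}]
Over any perfectoid field containing $\Fqbar$, the three bundles have trivial monodromy. Adapted flags exist, and \ref{cond det} and \ref{cond iso} follow by comparing classes. So the criterion of Theorem \ref{main iso} does not depend on the field. If it holds, there is an exact sequence over $\Fqbar(\!(t^{1/p^\infty})\!)$, and we pull it back along the map given by a pseudouniformizer on $S$. For the converse, restrict to a geometric point of $S$.
\end{proof}

\begin{example}\label{example flags}
Let $\cD=\cO(-1)\oplus\cO(-3)$, and let $\cF$ be the bundle of slope $0$ attached to a two-dimensional representation $V$ of $G_F$. The polygon with edges $(2,-1)$ and $(2,-3)$ occurs if and only if $V$ is reducible. If $V$ is reducible, apply Theorem \ref{main polygon} to the matrix
\[\begin{pmatrix}(1,-1)&0\\0&(1,-3)\\(1,0)&(1,0)\end{pmatrix}.\]
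Conversely, in such an extension $\cH_1$ contains $\cO(-1)$ and does not lie in $\cD$, for reasons of slope. So $\cH_1/\cO(-1)$ is a line bundle of degree $0$ with a nonzero map to $\cF$.
\end{example}

\begin{example}\label{example tame}
We show that Theorem \ref{main iso} fails, for every $E$, without the hypothesis on monodromy. Let $F=\Fqbar(\!(t^{1/p^\infty})\!)$ with $v(t)=1$, let $F'=F(t^{1/(q+1)})$, and let $\sigma$ generate $\Gal(F'/F)$. Let $V$ be the unramified quadratic extension of $E$, on which $\sigma$ acts by a root of unity $\zeta$ of order $q+1$. The associated bundle $\cD$ has class $(2,0)$ and trivial determinant. With $\cE=\cS(4,1)$ and $\cF=\cS(2,1)$, the column with entries $(2,0)$ and $(2,1)$ satisfies all the conditions of the theorem. We claim that there is no exact sequence \eqref{ses}.

By \cite[Proposition II.2.2]{FS}, applied to the unramified extension of $E$ of degree $n$, the sections of $\cS(n,1)$ over a perfectoid field containing $\Fqbar$ are the series
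\[L_n(z)=\sum_{i\in\Z}[z^{q^{-i}}]e_i,\qquad v(z)>0.\]
For a finite or null sequence $(z_j)$ of such elements, not all zero, we have
\begin{equation}\label{cancel}
\sum_jL_n(z_j)=0\ \Longrightarrow\ v\Big(\sum_jz_j\Big)>v_0:=\min_jv(z_j).
\end{equation}
Indeed, apply \eqref{teich} at a radius $r$ for which $rq^{-i}v_0+i/n$ is minimal only at $i=0$.

Suppose that an exact sequence exists, and take a nonzero $L_4(z)\in V\subset H^0(X_{F'},\cE)$. Since $\zeta^2\neq1$, we have $\sum_{j=0}^qL_4(\sigma^{2j}z)=0$. If $2v(z)\in\Z[1/p]$, then $\sigma^2(z)/z$ has residue $1$, which contradicts \eqref{cancel}. Hence $2v(z)\notin\Z[1/p]$.

Write $e''_k$ for the generators of $\cF$. The bundle $\cE^\vee\otimes\cF$ is a sum of two copies of $\cS(4,1)$, with generators $e''_k\otimes e^*_k$ and $e''_k\otimes e^*_{k+1}$. So the map $\cE\to\cF$ has the form
\[\sum_{k\in\Z}e''_k\otimes\big([y_0^{q^{-k}}]e_k^*+[y_1^{q^{-k}}]e^*_{k+1}\big)\]
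with $y_0,y_1\in F$ of positive valuation and not both zero. Define $y_i$ for all $i\in\Z$ by $y_{i+2}=y_i^{q^2}$. The image of $L_4(z)$ is $\sum_iL_2(y_iz^{q^{-i}})$, and it is zero. By \eqref{cancel}, there are $i$ and $k>0$ with
\[v(y_i)+q^{-i}v(z)=v(y_{i+k})+q^{-i-k}v(z)<\infty.\]
If $k$ is even, this gives $v(z)=q^{i+k}v(y_i)\in\Z[1/p]$. If $k$ is odd, then $\Z[1/p]$ contains $(q^k-1)v(z)$ as well as $(q+1)v(z)$, and hence contains $2v(z)$. Both cases are contradictions.
\end{example}

\end{document}
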